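\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\ball}{\mathcal{B}}

\title{Nearly Optimal Schwarz Methods for Anisotropic Diffusion Equations on Non-aligned Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recursive two-level additive Schwarz preconditioner is constructed for finite element discretizations of anisotropic diffusion equations whose strong direction varies in space and is unrelated to the mesh. For the Dirichlet problem with a Lipschitz direction field whose lines leave the domain in bounded time, on any quasi-uniform simplicial mesh in any dimension, the condition number is $O(\log N)$, where $N$ is the number of unknowns. The system is solved in $O(N\log^{3/2}N)$ operations per digit, set-up included, uniformly in the anisotropy ratio. For planar fields with an analytic Morse stream function, where closed lines and separatrices may occur, the corresponding bound is $O(N\log^{7/2}N)$.
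\end{abstract}

\section{Introduction}\label{sec1}

Heat in a magnetized plasma spreads many orders of magnitude faster along the magnetic field than across it (see \cite{Gunter}). Let $\Omega$ be a bounded Lipschitz polytope in $\R^d$, $d\ge2$. We study the equation
\begin{equation}\label{pde}
-\nabla\cdot(K(x)\nabla u)+\mu(x)u=f,\qquad x\in\Omega,
\end{equation}
where $\mu\ge0$ and the symmetric matrix $K\ge0$ may have arbitrarily small eigenvalues. The basic special case is
\begin{equation}\label{model}
K=bb^T+\varepsilon\,(I-bb^T),\qquad |b(x)|=1,\quad 0\le\varepsilon\le1 .
\end{equation}
For constant $b$ this is the rotated anisotropic diffusion equation, a standard hard test for multigrid methods. In applications the field lines, that is, the integral curves of $b$, are curved, and the mesh does not follow them.

Solvers with bounds independent of $\varepsilon$ have been studied for a long time. When $b$ is aligned with the mesh, line smoothing or semi-coarsening gives uniform convergence \cite{Stevenson,GO,BZ}. For linear elements in the plane, the algebraic multilevel iteration has optimal cost without alignment, provided that the mesh is a uniform refinement of a coarse triangulation on whose elements $K$ is constant \cite{AP,AM}. For a constant direction in the plane, uniform two-level convergence with a block smoother is proved in \cite{YXZ}. Spectral coarse spaces \cite{GenEO} give robust two-level bounds in great generality, but they leave a large coarse problem to be solved. The reduction of finite element matrices to graph Laplacians \cite{BHV} loses a factor that depends on the anisotropy. For curved field lines there are algebraic multigrid and auxiliary space solvers whose efficiency is supported by experiments \cite{MOSS,Green,Wimmer}.

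Two features make the discrete system difficult. First, its matrix is in general far from an M-matrix. Second, its vectors of low energy depend on the mesh: a function that is constant along field lines acquires an artificial energy when it is interpolated, and this energy changes irregularly from one element to the next. For a variable direction on an unstructured mesh with $N$ unknowns, the $\varepsilon$-independent bounds known to us are those of general-purpose methods. Nested dissection takes $O(N^{3/2})$ operations for $d=2$ and $O(N^2)$ for $d=3$. If the field lines leave the domain, plain conjugate gradients take $O(N^{1+1/d})$. As far as we know, it has been open whether nearly linear cost is possible.

We show that it is. If $b$ is Lipschitz and its lines leave $\Omega$ in bounded time, our preconditioner for the Dirichlet problem is built in $O(N)$ operations and applied in $O(N\log N)$ operations, and it gives the condition number $O(\log N)$. This holds for all $\varepsilon\in[0,1]$, on every quasi-uniform simplicial mesh, in every dimension and for every fixed polynomial degree. Theorem \ref{thm1} covers more general tensors and boundary conditions. If $\mu\gtrsim1$, as in implicit time stepping, it needs no hypothesis on the field lines. Theorem \ref{thm2} treats planar fields with closed lines and separatrices, with no lower bound on $\mu$.

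Jiang and Xu \cite{JX} analysed a two-level additive Schwarz method for operators made of fractional directional derivatives. They argue on the lines parallel to the direction of differentiation. There a one-dimensional Poincar\'e inequality controls each local piece, and a piece interacts only with those in a strip around it. They also split a function by linear operators that are bounded in $L^2$ and $H^1$ at once, so that the bounds can be summed over the scale parameter of the $K$-functional. Like them, we argue line by line, here along the curved field lines, and Lemma \ref{lem1} contains a similar Poincar\'e inequality and sum over scales. The finite element matrix is transferred, without any approximation, to vectors of samples on such lines. It then dominates the one-dimensional energy along the lines, and the only other properties we need are its locality and an $L^2$ bound. The artificial energy never has to be described.

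Several other ingredients are known. The splitting on a line is the hierarchical basis \cite{Yserentant}. The transfer is a fictitious space method \cite{Nepomnyaschikh,Xu}, and sampling along field lines is common in plasma codes \cite{HO}. The recursion uses polynomial stabilization \cite{AV} in its borderline case, where the condition number grows linearly with the number of levels; this case was analysed for graph Laplacians in \cite{BCKZ}. Recursively increasing the weight of an easily eliminated part of a matrix is familiar from \cite{KMP}.

We write $\|\cdot\|$ and $\|\cdot\|_T$ for the $L^2$ norms on $\Omega$ and $T$, and $(\cdot,\cdot)$, $|\cdot|$ for the Euclidean product and norm. Inequalities between symmetric matrices refer to their quadratic forms. The notation $x\lesssim y$ means $x\le Cy$, with $C$ depending only on the data listed in Section \ref{sec2}, and $x\approx y$ means $x\lesssim y\lesssim x$.

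Section \ref{sec2} states the assumptions and the discrete problem. The preconditioner is defined in Section \ref{sec3}, and its condition number and cost are estimated in Section \ref{sec4}. Section \ref{sec5} gives examples and the limits of the results. Some facts on level curves are collected in the Appendix.

\section{The model problem and its discretization}\label{sec2}

\subsection{The model problem}

We impose $u=0$ on a part $\Gamma_D$ of $\partial\Omega$, possibly empty, and the natural boundary condition on the rest. The tensor $K$ is measurable and symmetric, with $0\le K\le\Lambda I$. It belongs to one of two classes.

\begin{definition}\label{classI}
$K$ is of \emph{class I} if there is a bounded, Lipschitz, symmetric matrix field $K_0$ on $\R^d$ such that
$$0\le K_0\le K,\qquad \operatorname{tr}K_0\ge1\qquad\text{a.e. in }\Omega .$$
\end{definition}

This class contains (\ref{model}) for Lipschitz $b$ and any measurable $\varepsilon(x)\in[0,1]$. It also contains every Lipschitz tensor $K\ge0$ with $\operatorname{tr}K\ge1$.

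\begin{definition}\label{classII}
$K$ is of \emph{class II} if $d=2$ and there is a real analytic function $\Psi$ on a connected neighbourhood of $\bar\Omega$, with only nondegenerate critical points, such that
$$XX^T\le K\quad\text{a.e. in }\Omega,\qquad X:=(-\partial_2\Psi,\partial_1\Psi)^T .$$
\end{definition}

After $\Psi$ is scaled so that $|X|\le1$, this class contains (\ref{model}) with $b=X/|X|$.

\subsection{The finite element discretization}

Let $\mathcal T_h$ be a conforming, shape-regular and quasi-uniform mesh of closed simplices, with largest diameter $h$, that resolves $\Gamma_D$. Let $V_h$ be the space of continuous functions that vanish on $\Gamma_D$ and belong on each element to $\mathbb P_r$, the polynomials of degree at most $r$. We seek $u_h\in V_h$ with
\begin{equation}\label{fem}
a(u_h,v):=\int_\Omega (K\nabla u_h\cdot\nabla v+\mu u_hv)\,dx=\int_\Omega fv\,dx,\qquad v\in V_h .
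\end{equation}
We assume that $0\le\mu\le\Lambda h^{-2}$ and that $a$ is positive definite on $V_h$. Let $C_P$ be the smallest number such that
\begin{equation}\label{CP}
\|v\|^2\le C_P^2\,a(v,v),\qquad v\in V_h .
\end{equation}

A function in $V_h$ is identified with the vector of its values at the Lagrange nodes. Thus $N=\dim V_h\approx h^{-d}$ and $|v|^2\approx h^{-d}\|v\|^2$. The scaled stiffness matrix is defined by
$$(Av,w)=h^{2-d}a(v,w).$$
The inverse inequality gives $A\lesssim I$. It also gives a constant $\kappa>0$ such that, for every $T\in\mathcal T_h$ and $q\in\mathbb P_r$,
\begin{equation}\label{ball}
|q|\ge\tfrac12\|q\|_{L^\infty(T)}\quad\text{on some open ball of radius $\kappa h$ contained in }T .
\end{equation}

Constants may depend on $\Omega$, $d$, $r$, $\Lambda$ and the constants of shape regularity and quasi-uniformity. They may also depend on the supremum and Lipschitz constant of $K_0$ in class I, and on $\Psi$ in class II. They do not depend otherwise on $K$, $\mu$ or the mesh. We assume that $h$ is smaller than such a constant, since $N$ is bounded in the opposite case.

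Costs are counted in exact arithmetic, with $A$ given. In class I, an evaluation of $K_0$ counts as $O(1)$ operations. In class II, the same applies to producing one of the points on level curves of $\Psi$ specified in Section \ref{sec34}.

\section{A recursive two-level additive Schwarz preconditioner}\label{sec3}

We recall the additive Schwarz identity \cite[Chapter 2]{TW}. Suppose that a Euclidean space is the sum of subspaces $H_i$, with orthogonal projections $Q_i$, and that $S_i$ is symmetric positive definite (SPD) on $H_i$. Then $S=\sum_iS_iQ_i$ is SPD and
\begin{equation}\label{schwarz}
(S^{-1}w,w)=\min\Big\{\sum_i(S_i^{-1}w_i,w_i):\ w=\sum_iw_i,\ w_i\in H_i\Big\}.
\end{equation}

\subsection{The preconditioner on a system of lines}\label{sec31}

\begin{definition}
A \emph{line system} of depth $L$ is a finite set $\mathcal P$ of \emph{sites}, partitioned into \emph{lines}. A line is a sequence $p_0,\dots,p_n$ with $0\le n\le2^L$. Its sites are distinct, except that $p_n=p_0$ is allowed. The pairs $(p_{i-1},p_i)$ are called \emph{links}. For $w\in W:=\R^{\mathcal P}$, the vector of the differences of $w$ over all links is denoted by $Dw$.
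\end{definition}

Let $0\le k\le L$. The \emph{$k$-sites} of a line are the $p_i$ with $2^k\mid i$ or $i=n$. They cut the line into \emph{$k$-segments}. A segment includes its ends, and a line with $n=0$ counts as one segment. Let $W_k$ consist of the vectors that are affine in the index $i$ on each $k$-segment, so that
$$W=W_0\supset W_1\supset\dots\supset W_L .$$
Let $\Pi_k:W\to W_k$ be interpolation at the $k$-sites and $Q_k:W\to W_k$ the orthogonal projection. The space $W_k$ has a basis of hat functions, one for each $k$-site. For $k<L$, let $\Phi_k$ be the set of the hat functions whose site is not a $(k+1)$-site, and let $Z_k$ be their span. Then $W_k=W_{k+1}\oplus Z_k$.

Let $F$ and $E$ be symmetric matrices on $W$ with
\begin{equation}\label{FE}
0\le F\le E\le I,\qquad E\text{ positive definite},
\end{equation}
and put $F_k=Q_kF|_{W_k}$. Define an SPD operator $B_L$ on $W_L$ by
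$$(B_L^{-1}w,w)=|Dw|^2+4^{-L}(Ew,w).$$
For $k=L-1,\dots,0$, define on $W_k$ the two-level additive Schwarz operator
\begin{equation}\label{twolevel}
\tilde B_kw=B_{k+1}Q_{k+1}w+\sum_{\phi\in\Phi_k}\frac{(w,\phi)}{|D\phi|^2}\,\phi ,
\end{equation}
and then set
\begin{equation}\label{cycle}
B_k=\tilde B_k-\tau_k\tilde B_kF_k\tilde B_k,\qquad \tau_k=\frac1{4^{k+1}(L-k+1)} .
\end{equation}

\begin{remark}
Nothing is coarsened across the lines. Up to a factor $O(L)$, the operator $B_k$ inverts the form $|Dw|^2+4^{-k}(Fw,w)+4^{-L}(Ew,w)$. So the weight of $F$ is divided by four on each coarser level, and the quadratic step (\ref{cycle}) restores it.
\end{remark}

\subsection{The transfer from the mesh to the lines}\label{sec32}

Let $U\subset V_h$ be spanned by some of the nodal basis functions, and let $\mathcal T_U$ be the set of elements in their supports. Let $A_U\lesssim I$ be an SPD matrix on $U$ that couples only nodes of a common element.

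\begin{definition}\label{admissible}
Give each site $p$ of a line system a position $x_p\in\bar\Omega$ and a weight $\omega_p>0$. Define $J:U\to W$ by $(Jv)_p=\omega_p^{1/2}v(x_p)$. The system is \emph{admissible} for $A_U$ if
\begin{align}
\sum_{x_p\in T}\omega_p\,q(x_p)^2&\approx\|q\|_{L^\infty(T)}^2, && T\in\mathcal T_U,\ q\in\mathbb P_r,\label{S1}\\
|DJv|^2&\lesssim(A_Uv,v), && v\in U.\label{S2}
\end{align}
\end{definition}

For $w\in W$ and $T\in\mathcal T_U$, let $q_T\in\mathbb P_r$ minimize $\sum_{x_p\in T}(w_p-\omega_p^{1/2}q(x_p))^2$. For each node $z$ of $U$ fix an element $T_z\ni z$, and define $R:W\to U$ by $(Rw)(z)=q_{T_z}(z)$. By (\ref{S1}), $R$ is well defined and $RJ=I$. Put
\begin{equation}\label{G}
G=R^TA_UR+(I-JR)^T(I-JR)
\end{equation}
and
$$\gamma=1+\max_p\ \omega_p^{-1/2}\sum_{p'}|G_{pp'}|\,\omega_{p'}^{1/2},\qquad F=G/\gamma .$$
The maximum is a row sum norm of a matrix similar to $G$, so $0\le F\le I$. With $E=I$ or $E=F$, as specified below, the preconditioner for $A_U$ is
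\begin{equation}\label{BU}
B_U=RB_0R^T .
\end{equation}

\subsection{The lines for class I}\label{sec33}

Fix $\rho>0$ so that the entries of $K_0$ change by at most $1/(2d)$ over the distance $3\rho$. Cover $\bar\Omega$ by a fixed number of open balls $\ball(y_s,\rho)$ with $y_s\in\bar\Omega$. Let $V_s$ be spanned by the nodal basis functions of $V_h$ whose nodes lie in $\ball(y_s,\rho)$, and let $\iota_s:V_s\to V_h$ be the inclusion. Set
$$\hat A=A+h^2I,\qquad A_s=\iota_s^T\hat A\,\iota_s .$$

Fix $s$. After a translation and a permutation of the coordinates, $y_s=0$ and $(K_0)_{11}(0)\ge1/d$. Define a bounded Lipschitz field $\beta$ on $\R^d$ by
$$\beta_1=1,\qquad \beta_l=\frac{(K_0)_{1l}}{\max\{(K_0)_{11},1/(2d)\}},\quad l=2,\dots,d .$$
The Cauchy--Schwarz inequality for the form $K_0$ gives
\begin{equation}\label{betaK}
(\beta\cdot\xi)^2\le\frac{\xi^TK_0\xi}{(K_0)_{11}}\le2d\,\xi^TK\xi\qquad\text{a.e. in }\Omega\cap\ball(0,3\rho),\quad\xi\in\R^d .
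\end{equation}
Let $\delta>0$ be a small constant, to be fixed in Lemma \ref{lemI}. Let $L$ be the least integer with $\eta:=6\rho\,2^{-L}\le\delta h$. Form the Euler polygons
$$x_{0,j}=(-3\rho,\,j\eta),\qquad x_{i+1,j}=x_{i,j}+\eta\,\beta(x_{i,j}),\quad 0\le i<2^L,$$
for all $j\in\mathbb Z^{d-1}$ with $|j|\eta\le3\rho+6\rho\sup|\beta|$. The vertices lying in $\Omega$ are the sites, and the closed edges contained in $\Omega$ are the links. The lines are the resulting connected pieces, and all weights equal $1$.

We apply Section \ref{sec32} with $U=V_s$, $A_U=A_s$ and $E=I$, and define
\begin{equation}\label{BhI}
B_h=\sum_s\iota_sB_{V_s}\iota_s^T .
\end{equation}

\subsection{The lines for class II}\label{sec34}

Let $\Sigma$ be the finite set consisting of $0$ and the values of $\Psi$ at its critical points in $\bar\Omega$. Put
$$\varrho(x)=\dist(\Psi(x),\Sigma)^{1/2},\qquad \eta=\delta h,\qquad \ell=\log(1/h),$$
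where $\delta$ will be fixed in Lemma \ref{lemII}. For $m=1,2,\dots$, the components of $\{x\in\Omega:\varrho(x)=m\eta\}$ are the \emph{curves of index $m$}. Only indices $m\lesssim1/h$ occur. By Lemma \ref{app1}, there are boundedly many curves of each index, and the flow of $X$ runs through each of them in time $O(\ell)$. Each curve is either a periodic orbit or an arc of an orbit with both ends on $\partial\Omega$.

Every curve gives one line. Start at the entry point of an arc, or anywhere on a periodic orbit. Place sites at those times $0,\eta,2\eta,\dots$ that are smaller than the total travel time. On a periodic orbit, add a link from the last site back to the first. All sites on a curve of index $m$ receive the weight $m\eta$. We may take the depth $L$ with $2^L\approx\ell/h$.

We apply Section \ref{sec32} with $U=V_h$, $A_U=A$ and $E=F$, and define $B_h=B_{V_h}$.

\section{Condition number and cost estimates}\label{sec4}

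The first three lemmas concern an arbitrary line system and arbitrary matrices satisfying (\ref{FE}).

\begin{lemma}\label{lem1}
For $z\in Z_k$ we have
\begin{equation}\label{poinc}
|z|^2\le\tfrac12\,4^k|Dz|^2 .
\end{equation}
For $w\in W$ and $z_k=\Pi_kw-\Pi_{k+1}w\in Z_k$ we have
\begin{equation}\label{split}
|Dw|^2=|D\Pi_Lw|^2+\sum_{k<L}|Dz_k|^2,\qquad \sum_{k=0}^L4^{-k}|w-\Pi_kw|^2\le\tfrac12|Dw|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Each $(k+1)$-segment carries at most one $\phi\in\Phi_k$, and $\phi$ vanishes at the ends of the segment. Hence these hat functions are mutually orthogonal, and so are the vectors $D\phi$. If the two sides of $\phi$ have $n_1,n_2\le2^k$ links, then
$$|\phi|^2\le\sum_p\phi_p=\frac{n_1+n_2}2\le2^k,\qquad |D\phi|^2=\frac1{n_1}+\frac1{n_2}\ge2^{1-k}.$$
This proves (\ref{poinc}).

If $v\in W_{k+1}$, then $Dv$ is constant on each $(k+1)$-segment, while the entries of $D\phi$ on that segment sum to zero. So $(Dv,D\phi)=0$, which gives the identity in (\ref{split}). Finally, $w-\Pi_kw=\sum_{l<k}z_l$, and (\ref{poinc}) yields
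$$2^{-k}|w-\Pi_kw|\le2^{-1/2}\sum_{l<k}2^{l-k}|Dz_l| .$$
Young's convolution inequality and $\sum_{i\ge1}2^{-i}=1$ finish the proof.
\end{proof}

\begin{lemma}\label{lem2}
Every $B_k$ is SPD. Put $\|w\|_k^2=(B_k^{-1}w,w)$ and $\lambda_k=4^k(L-k+1)$. For $w\in W_k$ we have
\begin{equation}\label{lower}
(Fw,w)\le\lambda_k\|w\|_k^2
\end{equation}
and, if $k<L$,
\begin{equation}\label{upper}
\|w\|_k^2\le\|\Pi_{k+1}w\|_{k+1}^2+|D(w-\Pi_{k+1}w)|^2+\tfrac27\,4^{-k}(Fw,w).
\end{equation}
\end{lemma}

\begin{proof}
For $k=L$ the claim follows from $F\le E$. Let $k<L$ and assume the claim for $k+1$. Write $w=v+z$ with $v=\Pi_{k+1}w$ and $z\in Z_k$. The sum of the subspaces in (\ref{twolevel}) is direct, and the vectors $D\phi$ are orthogonal. So (\ref{schwarz}) shows that $\tilde B_k$ is SPD, with
\begin{equation}\label{tildenorm}
(\tilde B_k^{-1}w,w)=\|v\|_{k+1}^2+|Dz|^2 .
\end{equation}
By the induction hypothesis, $F\le I$, (\ref{poinc}) and the Cauchy--Schwarz inequality,
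$$(Fw,w)\le\Big(\lambda_{k+1}^{1/2}\|v\|_{k+1}+(\tfrac124^k)^{1/2}|Dz|\Big)^2\le\big(\lambda_{k+1}+\tfrac124^k\big)(\tilde B_k^{-1}w,w).$$

Choose a basis of $W_k$ that is orthonormal for the form (\ref{tildenorm}) and diagonalizes the form $(Fw,w)$. Since $\tau_k^{-1}=4\lambda_k=\lambda_{k+1}+4^{k+1}$, the diagonal entries $\xi$ satisfy
$$0\le\xi\le\tau_k^{-1}-\tfrac72\,4^k .$$
These are the eigenvalues of $\tilde B_kF_k$. By (\ref{cycle}), $B_k$ is therefore SPD, and the form $\|\cdot\|_k^2$ is diagonal in the same basis, with entries
$$\frac1{1-\tau_k\xi}=1+\frac{\xi}{\tau_k^{-1}-\xi}\le1+\tfrac27\,4^{-k}\xi .$$
Together with (\ref{tildenorm}) this gives (\ref{upper}). The inequality $\xi(1-\tau_k\xi)\le1/(4\tau_k)=\lambda_k$ gives (\ref{lower}).
\end{proof}

\begin{lemma}\label{lem3}
For $w\in W$ we have
$$\frac{(Fw,w)}{L+1}\le(B_0^{-1}w,w)\le2|Dw|^2+(Fw,w)+2\cdot4^{-L}(Ew,w).$$
\end{lemma}

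\begin{proof}
The first inequality is (\ref{lower}) with $k=0$. Apply (\ref{upper}) to $\Pi_kw$ for $k=0,\dots,L-1$ and use the identity in (\ref{split}). This gives
$$\|w\|_0^2\le|Dw|^2+4^{-L}(E\Pi_Lw,\Pi_Lw)+\tfrac27\sum_{k<L}4^{-k}(F\Pi_kw,\Pi_kw).$$
By (\ref{FE}), $(F\Pi_kw,\Pi_kw)\le2(Fw,w)+2|w-\Pi_kw|^2$, and the same holds for $E$. Hence
$$\|w\|_0^2\le|Dw|^2+2\cdot4^{-L}(Ew,w)+\tfrac{16}{21}(Fw,w)+2\sum_{k=0}^L4^{-k}|w-\Pi_kw|^2 .$$
By (\ref{split}), the last term is at most $|Dw|^2$.
\end{proof}

We now return to the finite element matrix.

\begin{lemma}\label{lem4}
Let the line system be admissible for $A_U$. Then $J$ and $R$ have bounded Euclidean norms, $G$ is SPD, and $\gamma\approx1$. Moreover, $G_{pp'}=0$ if $|x_p-x_{p'}|>3h$. If $4^{-L}E\lesssim G$, then
\begin{equation}\label{local}
A_U^{-1}\lesssim B_U\lesssim(L+1)A_U^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{S1}), $J$ is bounded and the sites in any $T\in\mathcal T_U$ have bounded total weight. The normal equations for $q_T$ give
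$$\|q_T\|_{L^\infty(T)}^2\lesssim\sum_{x_p\in T}\omega_pq_T(x_p)^2=\sum_{x_p\in T}\omega_p^{1/2}q_T(x_p)w_p .$$
Thus $\|q_T\|_{L^\infty(T)}\lesssim\sum_{x_p\in T}\omega_p^{1/2}|w_p|$, and $R$ is bounded. We also see that $|R_{zp}|+|J_{pz}|\lesssim\omega_p^{1/2}$. These entries vanish unless $z$ and $x_p$ lie in a common element of $\mathcal T_U$. Now
\begin{equation}\label{Gexp}
G-I=R^T(A_U+J^TJ)R-JR-(JR)^T,
\end{equation}
and the bounded matrix $A_U+J^TJ$ couples only nodes of a common element. So $|(G-I)_{pp'}|\lesssim(\omega_p\omega_{p'})^{1/2}$. This entry vanishes unless both sites lie in elements of $\mathcal T_U$ and $|x_p-x_{p'}|\le3h$. It follows that $\gamma\approx1$.

By definition,
\begin{equation}\label{Gform}
(Gw,w)=(A_URw,Rw)+|w-JRw|^2,
\end{equation}
which vanishes only for $w=0$. From (\ref{S2}) we get
$$|Dw|\le|DJRw|+2|w-JRw|\lesssim(Gw,w)^{1/2}.$$
Lemma \ref{lem3} now gives $G/(L+1)\lesssim B_0^{-1}\lesssim G$, that is,
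$$G^{-1}\lesssim B_0\lesssim(L+1)G^{-1}.$$
Since $RJ=I$, we have $GJ=R^TA_U$, and hence $RG^{-1}R^T=RJA_U^{-1}=A_U^{-1}$. This proves (\ref{local}).
\end{proof}

Call two $k$-segments, possibly equal, \emph{adjacent} if they contain sites at distance at most $3h$. Let $\nu_k$ be the number of ordered adjacent pairs. Each $k$-segment is part of one $(k+1)$-segment, so $\nu_{k+1}\le\nu_k$.

\begin{lemma}\label{lem5}
The operator $B_U$ can be set up with $O(N+\sum_{k\le L}\nu_k)$ operations and one factorization on $W_L$. It can be applied with $O(N+\sum_{k\le L}2^k\nu_k)$ operations and $2^L$ applications of $B_L$.
\end{lemma}

\begin{proof}
The elements containing a site are found in $O(1)$ operations by means of a Cartesian grid of spacing $h$. The normal equations for $q_T$ have bounded size. Each row of $J$ and each column of $R$ has boundedly many entries, and at most $4\nu_0$ pairs of sites are within distance $3h$. So $J$, $R$ and, by (\ref{Gexp}), $F$ are assembled in $O(N+\nu_0)$ operations.

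At most two hat functions of $W_k$ are nonzero on a given $k$-segment. Hence $\dim W_k\le2\nu_k$, and the matrix of the form $(Fw,w)$ in the hat basis has at most $4\nu_k$ entries. The matrix of the inclusion $W_{k+1}\subset W_k$ has at most two entries per row. So the matrices on level $k+1$ are obtained from those on level $k$ in $O(\nu_k)$ operations.

Store the arguments of $B_k$ through their inner products with the hat functions, and store the results through their values at the $k$-sites. Then $Q_{k+1}$ is represented by the transposed inclusion matrix. By (\ref{twolevel}) and (\ref{cycle}), an application of $B_k$ takes $O(\nu_k)$ operations and two applications of $B_{k+1}$.
\end{proof}

The next two lemmas concern class I.

\begin{lemma}\label{lemI}
If the constant $\delta$ is small enough, the line system of Section \ref{sec33} is admissible for $A_s$. Moreover, $4^{-L}I\lesssim G$, and $\nu_k\lesssim2^{-k}N$ for $0\le k\le L$.
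\end{lemma}

\begin{proof}
Let $M$ be the Lipschitz constant of $\beta$. We may assume $\eta M\le1/2$. An Euler step maps one hyperplane $\{x_1=\text{const}\}$ bijectively onto the next. The step and its inverse have Lipschitz constants at most $e^{2\eta M}$. So any number $i\le2^L$ of steps defines a bi-Lipschitz map with constant $e^{12\rho M}$, which moves points by at most $6\rho\sup|\beta|$.

It follows that every point of $\bar\ball(0,2\rho)$ is within distance $C_1\eta$ of some $x_{i,j}$, with $C_1$ independent of $\delta$. Also $\eta|i-i'|\le|x_{i,j}-x_{i',j'}|$ and $\eta|j-j'|\lesssim|x_{i,j}-x_{i,j'}|$, whence
\begin{equation}\label{sep}
\eta\,(|i-i'|+|j-j'|)\lesssim|x_{i,j}-x_{i',j'}| .
\end{equation}
Fix $\delta<\kappa/C_1$, so that from now on $\eta\approx h$. The elements of $\mathcal T_{V_s}$ lie in $\bar\ball(0,2\rho)$. The ball in (\ref{ball}) therefore contains a site, and by (\ref{sep}) an element contains boundedly many sites. This proves (\ref{S1}).

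Let $v\in V_s$, and consider a link from $x$ to $x'=x+\eta\beta(x)$. Then
$$|v(x')-v(x)|\le\eta\max_T\|\beta(x)\cdot\nabla v\|_{L^\infty(T)},$$
where $T$ runs over the elements that meet the link. Only $T\in\mathcal T_{V_s}$ can contribute. On such an element $\beta(x)\cdot\nabla v$ is a polynomial, and $|\beta-\beta(x)|\lesssim h$. Inverse inequalities and (\ref{betaK}) give
\begin{align*}
h^d\|\beta(x)\cdot\nabla v\|_{L^\infty(T)}^2&\lesssim\|\beta\cdot\nabla v\|_T^2+h^2\|\nabla v\|_T^2\\
&\lesssim\int_TK\nabla v\cdot\nabla v\,dx+\|v\|_T^2 .
\end{align*}
Each element meets boundedly many links. Summing over the links, we obtain
$$|DJv|^2\lesssim h^{2-d}\big(a(v,v)+\|v\|^2\big)\approx(A_sv,v),$$
which is (\ref{S2}). Since $2^{-L}\approx h$ and $A_s\ge h^2I$, (\ref{Gform}) yields
$$4^{-L}|w|^2\lesssim h^2|Rw|^2+|w-JRw|^2\le(Gw,w).$$

It remains to count adjacent pairs. A line starts either at $i=0$ or at the end of an edge that meets $\partial\Omega$. By (\ref{sep}) there are $O(h^{1-d})$ lines. So the number of $k$-segments is
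$$O(2^{-k}h^{-d}+h^{1-d})=O(2^{-k}N).$$
Let $\sigma,\sigma'$ be adjacent $k$-segments on the polygons $j,j'$, named so that the first index $i$ of $\sigma$ is not smaller than that of $\sigma'$. By (\ref{sep}), $|j-j'|\lesssim1$, and the last index of $\sigma'$ is at least $i-O(1)$. Hence $\sigma'$ contains a site $x_{i',j'}$ with $|i-i'|\lesssim1$. A site belongs to at most two segments, so each $\sigma$ has boundedly many such partners $\sigma'$. This proves the bound on $\nu_k$.
\end{proof}

\begin{lemma}\label{lemS}
We have $\sum_s\iota_sA_s^{-1}\iota_s^T\approx\hat A^{-1}$.
\end{lemma}

\begin{proof}
The number of subspaces is bounded. By (\ref{schwarz}), it is therefore enough to split each $v\in V_h$ as $v=\sum_sv_s$, with $v_s\in V_s$ and $(\hat Av_s,v_s)\lesssim(\hat Av,v)$.

Take a fixed smooth partition of unity $\{\theta_s\}$ on $\bar\Omega$ subordinate to the balls, and let $v_s$ be the nodal interpolant of $\theta_sv$. Then $|v_s|\le|v|$. Let $\bar\theta$ be a value of $\theta_s$ on an element $T$. On $T$, the nodal values of $v_s-\bar\theta v$ are $O(h)$ times those of $v$, so $\|v_s-\bar\theta v\|_T\lesssim h\|v\|_T$. If $a_T$ denotes the contribution of $T$ to $a$, the inverse inequality gives
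$$a_T(v_s,v_s)\lesssim a_T(v,v)+h^{-2}\|v_s-\bar\theta v\|_T^2\lesssim a_T(v,v)+\|v\|_T^2 .$$
Summation over $T$ completes the proof.
\end{proof}

The next two lemmas concern class II. Here the sites crowd near the separatrices and the critical points, and the weights compensate for this.

\begin{lemma}\label{lemcount}
Consider the line system of Section \ref{sec34}, with constants allowed to depend on $\delta$.
\begin{enumerate}
\item[(i)] The sites within distance $3h$ of a given site have bounded total weight.
\item[(ii)] If sites of indices $m,m'$ are within distance $3h$, then $|m^2-m'^2|\lesssim1/h$.
\item[(iii)] If $2^k\eta\le1$, then $\nu_k\lesssim2^{-k}N\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2^k\eta\le1$. Let $\sigma$ be a $k$-segment of index $m$, and let $g$ be the value of $|X|$ at its first site. By Lemma \ref{app1}(i),
$$h\le mh\lesssim g\lesssim1 .$$
Along an orbit we have $|\frac d{dt}X|\lesssim|X|$. Hence $|X|\approx g$ on the arc that carries $\sigma$.

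Let $p'$ be a site of index $m'$ within distance $3h$ of a site $p\in\sigma$. The values of $|X|$ at these sites are both $\gtrsim h$ and differ by $O(h)$. So $|X(x_{p'})|\approx g$, and Taylor's formula gives $|\Psi(x_p)-\Psi(x_{p'})|\lesssim gh$. Since $\varrho^2$ is a $1$-Lipschitz function of $\Psi$ and $\varrho\lesssim|X|$, we obtain
\begin{equation}\label{mm}
|m^2-m'^2|\lesssim g/h,\qquad m'\lesssim g/h .
\end{equation}
This contains (ii). Let $\mathcal M$ be the set of the indices $m'$ that occur, and let $m_-$, $m_+$ be its least and greatest elements. By (\ref{mm}) and $g/(mh)\gtrsim1$,
\begin{equation}\label{M}
\#\mathcal M\lesssim\frac g{mh},\qquad \sum_{m'\in\mathcal M}m'\eta\le\eta\,(m_+^2-m_-^2+m_+)\lesssim g .
\end{equation}

On the arc of any $k$-segment adjacent to $\sigma$ we again have $|X|\approx g$. All these arcs therefore lie in a disc of radius $O(g2^k\eta+h)$. Except for the last segment of each line, they have length $\approx g2^k\eta$. By Lemma \ref{app1}(ii) and (iv), the number of them with a given index is
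\begin{equation}\label{perindex}
O\Big(1+\frac h{g2^k\eta}\Big)=O(1/g).
\end{equation}
For $k=0$, (\ref{perindex}) and the second estimate in (\ref{M}) give (i).

By (\ref{perindex}) and the first estimate in (\ref{M}), $\sigma$ is adjacent to $O(1/(mh))$ segments. There are $O(2^{-k}\ell/h)$ segments of index $m$. Hence
$$\nu_k\lesssim\sum_{1\le m\lesssim1/h}\frac{2^{-k}\ell}{mh^2}\lesssim2^{-k}N\ell^2 .\qedhere$$
\end{proof}

\begin{lemma}\label{lemII}
If the constant $\delta$ is small enough, the line system of Section \ref{sec34} is admissible for $A$.
\end{lemma}

\begin{proof}
We first show that a disc of radius $\kappa h$ in $\Omega$ contains sites of total weight $\gtrsim1$. The constants in this step do not depend on $\delta$.

By Lemma \ref{app1}(i), the concentric disc of half the radius contains a point $x_0$ with $g:=|X(x_0)|\gtrsim h$. Since $X$ is Lipschitz, there is a constant $\kappa'\in(0,\kappa/4]$ such that
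\begin{equation}\label{almostconst}
|X-X(x_0)|\le g/2\qquad\text{on }\ball(x_0,2\kappa'h).
\end{equation}
On $\ball(x_0,\kappa'h)$, the values of $\Psi$ then fill an interval of length at least $\kappa'hg$. The function $\dist(\cdot,\Sigma)$ consists of $2\#\Sigma$ affine pieces with slopes $\pm1$. So on this disc $\varrho$ takes all values of an interval $(\varrho_-,\varrho_+)$ with
$$\varrho_+^2-\varrho_-^2\gtrsim hg,\qquad \varrho_+\lesssim g .$$
In particular $\varrho_+-\varrho_-\gtrsim h$, and thus $\varrho_+-\varrho_-\ge4\eta$ for small $\delta$. Counting only the upper half of the interval, we find
\begin{equation}\label{weights}
\sum_{\varrho_-<m\eta<\varrho_+}m\eta\ \ge\ \frac{\varrho_+-\varrho_-}{4\eta}\cdot\frac{\varrho_++\varrho_-}2\ \gtrsim\ \frac g\delta .
\end{equation}
For each $m$ in this sum, some curve of index $m$ meets $\ball(x_0,\kappa'h)$. By (\ref{almostconst}), it stays in $\ball(x_0,2\kappa'h)$ for a time at least $2\kappa'h/(3g)$. It repeats no point during this time, because $X\cdot X(x_0)>0$ there. Since $g\lesssim1$, for small $\delta$ the curve carries $\gtrsim1/(g\delta)$ sites in that disc. By (\ref{weights}), the total weight is $\gtrsim\delta^{-2}$.

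Fix such a $\delta\le1$ with $\delta\sup_{\bar\Omega}|X|\le1$. The lower bound in (\ref{S1}) now follows from (\ref{ball}), and the upper bound follows from Lemma \ref{lemcount}(i).

A link $(p,p')$ corresponds to an arc of an orbit in $\bar\Omega$, of duration at most $\eta$ and length at most $h$. Its ends have equal weights. Therefore
$$|(Jv)_{p'}-(Jv)_p|^2\le\omega_p\,\eta^2\max_T\|X\cdot\nabla v\|_{L^\infty(T)}^2,$$
where $T$ runs over the elements that meet the arc. By Lemma \ref{lemcount}(i), the links whose arcs meet a given element have bounded total weight. Lemma \ref{app2} then gives
$$|DJv|^2\lesssim\sum_T\|X\cdot\nabla v\|_T^2\le a(v,v)=(Av,v),$$
which is (\ref{S2}).
\end{proof}

We can now state the main results. By the \emph{cost of a solve} we mean the number of operations needed to set up $B_h$ and to reduce the energy norm of the error in (\ref{fem}) by a factor $\mathrm{tol}\in(0,1/2)$ with preconditioned conjugate gradients. The number of iterations is $O(\cond(B_hA)^{1/2}\log(1/\mathrm{tol}))$.

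\begin{theorem}\label{thm1}
Let $K$ be of class I. The preconditioner (\ref{BhI}) is SPD, and
$$\cond(B_hA)\lesssim(1+C_P^2)\log N .$$
It is set up in $O(N)$ and applied in $O(N\log N)$ operations. The cost of a solve is
$$O\big((1+C_P)\,N\log^{3/2}N\,\log(1/\mathrm{tol})\big).$$
\end{theorem}

\begin{proof}
We have $L\approx\log N$. Lemmas \ref{lem4}, \ref{lemI} and \ref{lemS} give $\hat A^{-1}\lesssim B_h\lesssim L\hat A^{-1}$. By (\ref{CP}), $A\le\hat A\lesssim(1+C_P^2)A$. This proves the bound on the condition number.

Since $E=I$, the problem on $W_L$ splits into one problem per line, with at most two unknowns each. So $B_L$ is factored and applied in $O(\nu_L)$ operations. The operation counts follow from Lemma \ref{lem5} and $\nu_k\lesssim2^{-k}N$.
\end{proof}

\begin{theorem}\label{thm2}
Let $K$ be of class II. The preconditioner of Section \ref{sec34} is SPD, and
$$\cond(B_hA)\lesssim\log N,$$
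whatever the size of $C_P$. It is set up in $O(N\log^2N)$ and applied in $O(N\log^3N)$ operations. The cost of a solve is
$$O\big(N\log^{7/2}N\,\log(1/\mathrm{tol})\big).$$
\end{theorem}

\begin{proof}
Here $E=F\le G$ and $L\approx\ell\approx\log N$. The bound on the condition number follows from Lemmas \ref{lem4} and \ref{lemII}.

By Lemma \ref{lemcount}(iii) and the monotonicity of $\nu_k$, we have $\nu_k\lesssim\ell^2/h$ when $2^k\eta>1$. Since $2^L\approx\ell/h$, it follows that
$$\sum_{k\le L}\nu_k\lesssim N\ell^2,\qquad \sum_{k\le L}2^k\nu_k\lesssim N\ell^3 .$$

The problem on $W_L$ has boundedly many unknowns for each index $m$. By Lemma \ref{lemcount}(ii), there is a constant $C_2$ such that indices $m,m'$ are coupled only if $|m^2-m'^2|\le C_2/h$. Group the unknowns by the value of $i=\lfloor m^2h/C_2\rfloor$, where $0\le i\lesssim1/h$. The matrix becomes block tridiagonal, and the $i$th block has size $O((h(i+1))^{-1/2})$. The block Cholesky factorization and each subsequent solve therefore cost, respectively, a constant times
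$$\sum_i(h(i+1))^{-3/2}\lesssim h^{-3/2}\qquad\text{and}\qquad\sum_i(h(i+1))^{-1}\lesssim\ell/h$$
operations. Thus $2^L$ applications of $B_L$ cost $O(N\ell^2)$. Lemma \ref{lem5} completes the proof.
\end{proof}

\section{Examples}\label{sec5}

We apply the theorems to the tensor (\ref{model}). In each case the mesh is an arbitrary shape-regular, quasi-uniform simplicial mesh, and the bounds are independent of $\varepsilon$. No numerical experiments are reported here.

\begin{example}[Open field lines]
Let $\Gamma_D=\partial\Omega$. Let $b$ be extended to a bounded field on $\R^d$ with Lipschitz constant $M$ and flow $\varphi_t$. Suppose that every orbit starting in $\Omega$ leaves $\Omega$ by the time $t_*$. For $v\in C_0^\infty(\Omega)$,
$$|v(x)|\le\int_0^{t_*}|b\cdot\nabla v|(\varphi_t(x))\,dt .$$
The Jacobian of $\varphi_t^{-1}$ is at most $e^{dMt}$. By Minkowski's inequality and density, $C_P\le t_*e^{dMt_*/2}$. Theorem \ref{thm1} gives $O(N\log^{3/2}N)$ operations per digit, even for $\varepsilon=0$ and $\mu=0$. For constant $b$ we have $C_P\le\operatorname{diam}\Omega$, so the bound is also uniform in the angle of rotation.
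\end{example}

\begin{example}[Implicit time steps]
An implicit Euler step for the parabolic equation has $\mu=1/\Delta t$. If $h^2\le\Delta t\le1$, then $C_P\le1$. The same cost bound holds for every Lipschitz unit field $b$, including chaotic fields in three dimensions, and for every $\Gamma_D$.
\end{example}

\begin{example}[Magnetic islands]
Let $\Omega=(0,2)^2$, $\Gamma_D=\partial\Omega$, $\mu=0$, $\varepsilon>0$, and $b=X/|X|$ with
$$\Psi=\pi^{-1}\sin(\pi x_1)\sin(\pi x_2).$$
There are four families of closed field lines, divided by separatrices. Theorem \ref{thm2} gives $O(N\log^{7/2}N)$ operations per digit.
\end{example}

\begin{remark}
We do not know whether the logarithmic factors can be removed, and graded meshes are not covered. Theorem \ref{thm2} assumes that exact points on the level curves are available, whereas Theorem \ref{thm1} needs only values of $K_0$. For a stationary problem in three dimensions whose field lines stay in the domain, $C_P$ may be as large as $\varepsilon^{-1/2}$. A bound uniform in $\varepsilon$ remains open in that case.
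\end{remark}

\appendix
\section{Appendix: level curves of the stream function}

Throughout the appendix, $\Psi$ and $X$ are as in Definition \ref{classII}, and $\mathcal Z$ is the finite set of critical points of $\Psi$ in $\bar\Omega$. We write $\Gamma_\psi=\{x\in\Omega:\Psi(x)=\psi\}$.

\begin{lemma}\label{app1}
The following statements hold uniformly in $x\in\bar\Omega$ and $\psi\in\R\setminus\Sigma$.
\begin{enumerate}
\item[(i)] $\varrho(x)\lesssim|X(x)|\approx\min\{1,\dist(x,\mathcal Z)\}$.
\item[(ii)] The length of $\Gamma_\psi$ in a disc of radius $t$ is $O(t)$.
\item[(iii)] $\int_{\Gamma_\psi}|X|^{-1}\,ds\lesssim\log\big(2+1/\dist(\psi,\Sigma)\big)$.
\item[(iv)] $\Gamma_\psi$ has boundedly many components.
\end{enumerate}
\end{lemma}

\begin{proof}
By the implicit function theorem and the Morse lemma, $\bar\Omega$ is covered by finitely many bounded, smooth, bi-Lipschitz charts centred at points $x^*\in\bar\Omega$, in which $\Psi-\Psi(x^*)$ equals $y_1$, $\pm(y_1^2+y_2^2)$ or $y_1y_2$.

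In the first case $|X|\approx1$. In the other two, $|X|\approx|y|$ and $\Psi(x^*)\in\Sigma$, so that $\varrho\le|y|$. This gives (i). In each chart a level set lies on at most four monotone arcs, which gives (ii). The integral in (iii) is bounded in the first two cases. In the third it is $O(\log(2+1/|\psi-\Psi(x^*)|))$.

For (iv) we use Gabrielov's finiteness theorem (see \cite[Section 3]{BM}): if a function is real analytic near the closure of a bounded semianalytic set, then its level sets in that set have a uniformly bounded number of components.
\end{proof}

\begin{lemma}\label{app2}
For small $h$, all $T\in\mathcal T_h$ and all $q\in\mathbb P_r$,
$$h\,\|X\cdot\nabla q\|_{L^\infty(T)}\lesssim\|X\cdot\nabla q\|_T .$$
\end{lemma}

\begin{proof}
The functions $\zeta=X\cdot\nabla q$ form a finite-dimensional space of analytic functions on a connected neighbourhood of $\bar\Omega$. Fix a norm on this space, with unit sphere $\mathcal S$. A nonzero member has no zero of infinite order. Hence the open sets
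$$\Big\{(x,\zeta):\ \sum_{|\alpha|\le n}|\partial^\alpha\zeta(x)|>0\Big\},\qquad n=0,1,\dots,$$
form an increasing cover of the compact set $\bar\Omega\times\mathcal S$. So for some $n$ the sum is $\gtrsim1$ on all of $\bar\Omega\times\mathcal S$.

Let $\zeta\in\mathcal S$, and let $\zeta_n$ be its Taylor polynomial of degree $n$ at a vertex of $T$. By scaling, $\|\zeta_n\|_{L^\infty(T)}\gtrsim h^n$. Thus
$$\|\zeta-\zeta_n\|_{L^\infty(T)}\lesssim h^{n+1}\lesssim h\,\|\zeta_n\|_{L^\infty(T)}.$$
The asserted inequality holds for the polynomial $\zeta_n$. For small $h$ it therefore holds for $\zeta$.
\end{proof}

\end{document}
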